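# p-compact groups without convergent sequences: beyond selective ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellini, Rodrigues and Tomita proved that if $p$ is a selective ultrafilter and $\kappa=\kappa^\omega$, then $\mathbb Q^{(\kappa)}$ has a $p$-compact group topology without non-trivial convergent sequences. We prove this for every P-point, with the stronger conclusion that all compact subsets are finite. We obtain the original conclusion, for suitable $p$, in a model with no P-points. We show in ZFC that some hypothesis on $p$ is necessary. Finally, for $\kappa=\kappa^\omega\le 2^{\mathfrak c}$, we construct in ZFC a group topology on $\mathbb Q^{(\kappa)}$ without non-trivial convergent sequences whose countable power is countably compact.

## 1. Introduction

All topologies are Hausdorff, $\kappa$ is an infinite cardinal, and $\omega^*$ is the space of free ultrafilters on $\omega$. For $p\in\omega^*$, a space is *$p$-compact* if every sequence in it has a $p$-limit. All powers of such a space are countably compact. The ultrafilter $p$ is a *P-point* if for all $A_0,A_1,\ldots\in p$ there is $A\in p$ with every $A\setminus A_n$ finite. Every selective ultrafilter is a P-point.

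### Previous results

To my knowledge, every previous construction of an infinite $p$-compact group without non-trivial convergent sequences uses a selective ultrafilter.

- Bellini, Rodrigues and Tomita [2] topologized $\mathbb Q^{(\kappa)}$ in this way for selective $p$ and $\kappa=\kappa^\omega$. Bellini and Tomita [3] added, by forcing, some cardinals of countable cofinality.
- Castro-Pereira and Tomita [4] treated torsion groups. Hrušák, van Mill, Ramos-García and Shelah [9] gave a Boolean example using iterated ultrapowers.

For countable compactness, $\mathfrak c$ incomparable selective ultrafilters give arbitrarily large free Abelian examples [1]. In ZFC, the following countably compact groups without non-trivial convergent sequences are known:

- Boolean groups of size $\mathfrak c$ [9] and of size $2^{\mathfrak c}$ [14];
- a Boolean group of size $\mathfrak c$ whose countable power is countably compact [13];
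- every torsion-free Abelian group of size $\mathfrak c$, suitably topologized, by a 2026 theorem of Trianon Fraga and Rodrigues [15].

### New results

For a discrete Abelian group $G$, let $\mathrm{cl}_p(G)$ be the closure of $G$ under $p$-limits in its Bohr compactification. This is the group $\mathsf{Ult}^{\omega_1}_p(G)$ of [9]. Call $p$ *tame* if $\mathrm{cl}_p(G)$ has no non-trivial convergent sequences for every Abelian group $G$.

**Theorem A.** *Let $p$ be a P-point. For every Abelian group $G$, all compact subsets of $\mathrm{cl}_p(G)$ are finite. In particular $p$ is tame, and for every $\kappa=\kappa^\omega$ the group $\mathbb Q^{(\kappa)}$ has a $p$-compact group topology in which all compact subsets are finite.*

This weakens the hypothesis of [2] and strengthens its conclusion. It contradicts Corollary 3.11 in the arXiv version of [9]. Remark 3.2 identifies the error behind that corollary.

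P-points are not needed either. In Section 4 we define a cardinal $\mathfrak v$ with $\max(\mathrm{cov}(\mathcal M),\mathrm{cov}(\mathcal N))\le\mathfrak v\le\mathfrak c$, where $\mathcal M$ and $\mathcal N$ are the meager and null ideals.

**Theorem B.** *If $\mathfrak v=\mathfrak c$, there is a tame ultrafilter $p$. Hence every $\mathbb Q^{(\kappa)}$ with $\kappa=\kappa^\omega$ has a $p$-compact group topology without non-trivial convergent sequences. The hypothesis holds in the Silver model, which has no P-points.*

The next theorem shows that $\mathrm{cl}_p$ succeeds whenever any non-torsion Abelian construction does, and that for some $p$ every construction fails.

**Theorem C (ZFC).**

1. *For each $p\in\omega^*$ the following are equivalent.*
   - *(a) Some non-torsion Abelian $p$-compact group has no non-trivial convergent sequences.*
   - *(b) $\mathrm{cl}_p(G)$ has no non-trivial convergent sequences for every torsion-free Abelian $G$.*
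   - *(c) Every $\mathbb Q^{(\kappa)}$ with $\kappa=\kappa^\omega$ has a $p$-compact group topology without non-trivial convergent sequences.*
2. *There is $p\in\omega^*$ such that every infinite $p$-compact group, Abelian or not, contains a Cantor set.*

Part 2 strengthens [9, Theorem 3.9], which finds, for some $p$, a non-trivial convergent sequence in one particular Boolean group.

Our last result extends the ZFC theorem of [15] to larger cardinalities and, for $\mathbb Q^{(\kappa)}$, to the countable power.

**Theorem D (ZFC).** *Let $\kappa=\kappa^\omega\le2^{\mathfrak c}$. Then $\mathbb Q^{(\kappa)}$ has a group topology without non-trivial convergent sequences whose countable power is countably compact. Moreover, every torsion-free Abelian group of size $\kappa$ has a countably compact group topology without non-trivial convergent sequences.*

I do not know whether tame ultrafilters exist in ZFC, or whether the bound $2^{\mathfrak c}$ in Theorem D can be removed in ZFC.

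## 2. The $p$-closure and a diagonal lemma

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to $0$. For an Abelian group $G$, put $\widehat G=\mathrm{Hom}(G,\mathbb T)$. The Bohr compactification $bG$ is the group of *all* homomorphisms $\widehat G\to\mathbb T$, with the topology of pointwise convergence. It contains $G$, by evaluation, as a dense subgroup.

We obtain $\mathrm{cl}_p(G)$ from $G$ by adding all $p$-limits of sequences and repeating this $\omega_1$ times. We use three facts.

**(P1)** The set $\mathrm{cl}_p(G)$ is a $p$-compact group of size at most $|G|^\omega$. If $G$ is a $\mathbb Q$-vector space, so are $\widehat G$ and $bG$, with $(r\varphi)(g)=\varphi(rg)$ and $(rx)(\varphi)=x(r\varphi)$. Multiplication by $r$ is continuous on $bG$, so $\mathrm{cl}_p(G)$ is a subspace. Comparing dimensions gives the algebraic isomorphism
$$\mathrm{cl}_p(\mathbb Q^{(\kappa)})\cong\mathbb Q^{(\kappa)}\qquad(\kappa=\kappa^\omega).$$

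**(P2)** Let $H$ be a $p$-compact subgroup of a compact Abelian group $C$. Every homomorphism $\pi:G\to H$ extends to a continuous homomorphism $b\pi:bG\to C$. This extension maps $\mathrm{cl}_p(G)$ into $H$, because continuous maps preserve $p$-limits.

**(P3)** If $G'\le G$, then $bG'$ embeds in $bG$, since characters extend. Every countable subset of $\mathrm{cl}_p(G)$ lies in $\mathrm{cl}_p(G')$ for some countable $G'\le G$. Indeed, the union of these groups $\mathrm{cl}_p(G')$ is closed under $p$-limits.

### Schemes

Let $G=\{g_\alpha:\alpha<\omega\}$ be countable. A *scheme* consists of a countable ordinal $\gamma>\omega$ and maps $\sigma_\alpha:\omega\to\alpha$ for $\omega\le\alpha<\gamma$. For each $p\in\omega^*$ it defines points of $\mathrm{cl}_p(G)$ by
$$x^p_\alpha=g_\alpha\quad(\alpha<\omega),\qquad x^p_\alpha=p\text{-}\lim_k x^p_{\sigma_\alpha(k)}\quad(\omega\le\alpha<\gamma).$$
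Countably many schemes can be concatenated, and one further index adds any desired $p$-limit of their points. Hence every countable subset of $\mathrm{cl}_p(G)$ is contained in $\{x_\alpha^p:\alpha<\gamma\}$ for some scheme. There are $\mathfrak c$ schemes.

**Lemma 2.1.** *Let $S\subseteq bG$ be countable and let $(y_n)$ be an injective sequence in $bG$. There are $n_0<n_1<\cdots$ and $e_m\in\widehat G$ such that:*

1. $\sum_m\|x(e_m)\|<\infty$ *for every $x\in S$;*
2. $\|y_{n_j}(e_j)\|>1/4$ *and* $\sum_{m\ne j}\|y_{n_j}(e_m)\|\le1/32$ *for every $j$.*

*Proof.* For finite $\Phi\subseteq bG$ and $\varepsilon>0$, put
$$U(\Phi,\varepsilon)=\{e\in\widehat G:\|x(e)\|<\varepsilon\text{ for all }x\in\Phi\}.$$
We first check the standard fact that only finitely many $y\in bG$ satisfy $\|y(e)\|\le1/4$ on all of $U(\Phi,\varepsilon)$.

Considering $e$ and $2e$ shows that such a $y$ has norm at most $1/8$ on $U'=U(\Phi,\varepsilon/2)$. Since $\mathbb T^\Phi$ is totally bounded, finitely many translates $a_i+U'$ cover $\widehat G$. If there were infinitely many such $y$, two distinct ones $y,y'$ would satisfy $\|(y-y')(a_i)\|<1/12$ for all $i$. Then $\|(y-y')(e)\|<1/3$ for all $e\in\widehat G$. This is impossible, since every non-zero subgroup of $\mathbb T$ has an element of norm at least $1/3$.

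Now let $y$ be a cluster point of $(y_n)$. Write $S\subseteq\{s_i:i\in\omega\}\subseteq bG$ and put $\varepsilon_m=2^{-m-6}$. At step $m$ let
$$U_m=U(\{y,s_0,\dots,s_m,y_{n_0},\dots,y_{n_{m-1}}\},\varepsilon_m).$$
Suppose $e_j\in U_j$ has been chosen for $j<m$. Infinitely many $n$ satisfy $\|y_n(e_j)\|<\varepsilon_j$ for all $j<m$, because $y$ satisfies these inequalities. By the fact above, we can choose such an $n_m$, larger than the earlier ones, and $e_m\in U_m$ with $\|y_{n_m}(e_m)\|>1/4$.

Then $\|s_i(e_m)\|<\varepsilon_m$ for $m\ge i$, and $\|y_{n_j}(e_m)\|<\varepsilon_m$ for $m\ne j$. Since $\sum_m\varepsilon_m=1/32$, we are done. ∎

**Set-up 2.2.** Suppose we are given a countable $G$, a scheme, $q\in\omega^*$, and indices $\alpha_n<\gamma$ such that $(x^q_{\alpha_n})$ is injective. Apply Lemma 2.1 to this sequence and $S=\{x^q_\alpha:\alpha<\gamma\}$. Pass to the resulting subsequence of $(\alpha_n)$. For $z\subseteq\omega$ define
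$$a_{\alpha,m}=x^q_\alpha(e_m),\qquad u_\alpha(z)=\sum_{m\in z}a_{\alpha,m},\qquad\varphi_z(g)=\sum_{m\in z}e_m(g).$$
These series converge absolutely. Thus $\varphi_z\in\widehat G$, and $u_\alpha$ is continuous on $\mathcal P(\omega)=2^\omega$. Moreover,
$$\|u_{\alpha_n}(z)\|\ge\tfrac7{32}\ \text{ if }n\in z,\qquad\|u_{\alpha_n}(z)\|\le\tfrac1{32}\ \text{ if }n\notin z.\tag{1}$$

The points $x^q_\alpha$ need not be continuous on $\widehat G$, so $x^q_\alpha(\varphi_z)$ may differ from $u_\alpha(z)$. Theorems A and B rest on two ways of controlling this difference.

## 3. P-points

The following lemma is a gliding hump argument combined with the familiar splitting of $\omega$ into alternate intervals.

**Lemma 3.1.** *In Set-up 2.2, suppose $q$ is a P-point. There is an infinite $M\subseteq\omega$ such that $x^q_\alpha(\varphi_z)=u_\alpha(z)$ for all $z\subseteq M$ and $\alpha<\gamma$.*

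*Proof.* Enumerate $[\omega,\gamma)$ as $\{\beta_i:i\in\omega\}$, allowing repetitions, and put
$$d_i(k,m)=\|a_{\sigma_{\beta_i}(k),m}-a_{\beta_i,m}\|.$$
By Lemma 2.1(1), $\lim_m d_i(k,m)=0$ for all $i,k$. By the definition of a scheme, $q\text{-}\lim_k d_i(k,m)=0$ for all $i,m$. Since $q$ is a P-point, there is $A\in q$ such that
$$\lim_{k\to\infty,\ k\in A}d_i(k,m)=0\quad\text{for all }i,m.$$

Put $k_0=0$. Given $k_j$, choose $m_j$, larger than the earlier ones, such that $d_i(k,m_j)<2^{-j}$ for $i\le j$ and $k<k_j$. Then choose $k_{j+1}>k_j$ such that the same inequality holds for $i\le j$ and all $k\in A$ with $k\ge k_{j+1}$.

Let $E$ be the set of even numbers or the set of odd numbers, chosen so that
$$B=A\setminus\bigcup_{j\in E}[k_j,k_{j+1})\in q.$$
Put $M=\{m_j:j\in E\}$. For $k\in B$ and $N\ge i$,
$$\sum_{m\in M}d_i(k,m)\le\sum_{j<N}d_i(k,m_j)+2^{1-N}.$$
So the left side tends to $0$ as $k\to\infty$ in $B$. Consequently
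$$q\text{-}\lim_k u_{\sigma_\alpha(k)}(z)=u_\alpha(z)\qquad(z\subseteq M,\ \omega\le\alpha<\gamma).$$
The values $x^q_\alpha(\varphi_z)$ satisfy the same recursion, and they equal $u_\alpha(z)$ for $\alpha<\omega$. The lemma follows by induction on $\alpha$. ∎

**Proof of Theorem A.** Suppose $K\subseteq\mathrm{cl}_p(G)$ is infinite and compact. Take an injective sequence in $K$. By (P3) it has the form $y_n=x^p_{\alpha_n}$ for a scheme over a countable $G'\le G$. Apply Set-up 2.2 and Lemma 3.1 to $G'$, with $q=p$.

By (1), for each $z\subseteq M$ the sets $\{y_n:n\in z\}$ and $\{y_n:n\in M\setminus z\}$ have disjoint closures in $bG'$. Hence $n\mapsto y_n$ extends to an injective continuous map $\beta M\to K\cap bG'$. So $|K\cap bG'|\ge2^{\mathfrak c}$.

Embed $G'$ in a countable divisible group $D$, and extend this embedding to a homomorphism $\pi:G\to D$. By (P3), $b\pi$ is injective on $bG'$. By (P2), it maps $K$ into $\mathrm{cl}_p(D)$, which has size at most $\mathfrak c$. This is a contradiction.

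The statement about $\mathbb Q^{(\kappa)}$ follows from (P1). ∎

**Remark 3.2.** Corollary 3.11 of [9] (arXiv numbering) asserts that under CH there is a P-point $p$ for which the subgroup $\mathsf{Ult}_p([\omega]^{<\omega})$ of $\mathrm{cl}_p([\omega]^{<\omega})$ has a non-trivial convergent sequence. It relies on Remark 3.8 there, which states without proof that a certain filter $\mathcal F$ is $F_\sigma$. That filter is not even Borel, as we now show.

In the notation of [9], $\mathrm{Hom}([\omega]^{<\omega},2)=\mathrm{span}\{\Phi_n:n\in\omega\}\oplus W$ with the $\Phi_n$ independent, and $A^i_{\Phi,n}=\{k:\Phi(f_n(k))=i\}$ for fixed functions $f_n$. The filter $\mathcal F$ contains $A^1_{\Phi_n,n}$. It also contains $A^0_{\Phi,n}$ whenever $\Phi\in\mathrm{span}\{\Phi_i:i<n\}\oplus W$.

If $\Phi\notin W$ and $\Phi_n$ is the last of these vectors occurring in $\Phi$, it follows that $A^1_{\Phi,n}\in\mathcal F$. Hence
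$$W=\{\Phi:A^0_{\Phi,n}\in\mathcal F\text{ for all }n\}.$$
The maps $\Phi\mapsto A^0_{\Phi,n}$ are continuous. If $\mathcal F$ were Borel, $W$ would be a Borel subgroup of countably infinite index in a compact group, which Haar measure forbids. Theorem 3.9 and the main theorem of [9] are unaffected.

## 4. Tame ultrafilters without P-points

### Cubes

Write $+$ for symmetric difference on $2^\omega=\mathcal P(\omega)$, and $\mathrm{Fin}$ for the family of finite sets. A *cube* is a set
$$\Big\{z_0+\bigcup_{i\in X}b_i:X\subseteq\omega\Big\},$$
where $z_0\subseteq\omega$ and the *blocks* $b_i$ are non-empty finite sets with $\max b_i<\min b_{i+1}$. Call a set *thin* if it is closed and contains no cube. Let $\mathfrak v$ be the least number of thin sets covering $2^\omega$.

Cubes are the conditions of Zapletal's $E_0$-forcing [16], and the fusion in Lemma 4.2 is the usual one for that forcing. The cardinal $\mathfrak v$ is a variant of the Borel chromatic number of $E_0$ studied in [8].

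**Lemma 4.1.** *We have $\max(\mathrm{cov}(\mathcal M),\mathrm{cov}(\mathcal N))\le\mathfrak v\le\mathfrak c$. In the Silver model, $\mathfrak v=\mathfrak c$.*

*Proof.* Singletons are thin. Basic open sets are cubes, so thin sets are nowhere dense.

Suppose $C_0$ is closed and has positive measure. By continuity of translation in measure, we can choose $m_0<m_1<\cdots$ so that every $C_{i+1}=C_i\cap(C_i+\{m_i\})$ has positive measure. Any $z_0\in\bigcap_iC_i$, with the blocks $\{m_i\}$, gives a cube in $C_0$. So thin sets are null.

The Silver model is obtained by a countable support iteration of Silver forcing of length $\omega_2$ over a model of CH. In it $\mathfrak c=\omega_2$, and any $\omega_1$ thin sets are coded at an intermediate stage. Every Silver condition is a cube, so it can be strengthened to miss a given thin set. Hence the next Silver real avoids all these sets. ∎

For cubes $P,Q$, write $P\le Q$ if $P\subseteq Q+\mathrm{Fin}$.

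**Lemma 4.2.** *No cube is covered by fewer than $\mathfrak v$ thin sets. Every sequence of cubes $P_0\ge P_1\ge\cdots$ has a lower bound.*

*Proof.* The parametrization $X\mapsto z_0+\bigcup_{i\in X}b_i$ is continuous and maps cubes to cubes. So preimages of thin sets are thin, which proves the first claim.

For the second, we construct cubes $Q_n$ and successive blocks $c_n$ such that
$$Q_n+\mathrm{Fin}=P_n+\mathrm{Fin},\qquad Q_{n+1}\cup(Q_{n+1}+c_n)\subseteq Q_n.$$
Put $Q_0=P_0$. Given $Q_n$, let $c_n$ be one of its blocks lying above the earlier $c_i$, and let $Q'$ be the cube obtained by omitting that block. Then $P_{n+1}\subseteq Q'+\mathrm{Fin}$. By Baire's theorem, there are $s\in\mathrm{Fin}$ and a cube $R\subseteq Q'+s$ obtained from $P_{n+1}$ by fixing the choices at finitely many blocks. Put $Q_{n+1}=R+s$.

Choose $z\in\bigcap_nQ_n$. Then $z+\bigcup_{i\in X}c_i\in Q_n$ for every finite $X\subseteq[n,\infty)$. As $Q_n$ is closed, this also holds for infinite $X$. So the cube with base point $z$ and blocks $c_n$ is a lower bound. ∎

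### Excluding one convergent sequence

A *free filter* is a proper filter on $\omega$ containing the cofinite sets.

**Lemma 4.3.** *Let $\mathcal F$ be a free filter with a base of size at most $\lambda$, where $\omega\le\lambda<\mathfrak v$. Fix a countable $G$, a scheme, and indices $\alpha_n<\gamma$. One can add countably many sets to $\mathcal F$ to generate a free filter $\mathcal F'$ such that for no ultrafilter $p\supseteq\mathcal F'$ is $(x^p_{\alpha_n})$ an injective sequence converging to $0$.*

*Proof.* **Step 1: reductions.** Given $q\in\omega^*$ and $\varphi\in\widehat G$, consider the countably many sets
$$\{k:\|x^q_{\sigma_\alpha(k)}(\varphi)-x^q_\alpha(\varphi)\|<2^{-i}\}\in q\qquad(\omega\le\alpha<\gamma,\ i\in\omega).\tag{2}$$
By induction on $\alpha$, every $p\in\omega^*$ containing them satisfies $x^p_\alpha(\varphi)=x^q_\alpha(\varphi)$ for all $\alpha$.

Suppose the lemma fails. Then
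$$\lim_nx^p_{\alpha_n}(\varphi)=0\quad\text{for every ultrafilter }p\supseteq\mathcal F\text{ and every }\varphi\in\widehat G,\tag{3}$$
since otherwise we could add the sets (2) belonging to a counterexample. Also, $(x^q_{\alpha_n})$ is injective for some $q\supseteq\mathcal F$.

Apply Set-up 2.2 to this $q$, and enlarge $\mathcal F$ by the sets (2) for all $\varphi=e_m$. Statement (3) remains true, and $\mathcal F$ still has a base $\mathcal B$ of size at most $\lambda$. Let $\Omega\subseteq\omega^*$ be the non-empty compact set of ultrafilters extending $\mathcal F$. Now $x^p_\alpha(e_m)=a_{\alpha,m}$ for all $p\in\Omega$.

For $p\in\Omega$ put
$$\delta_\alpha(p,z)=x^p_\alpha(\varphi_z)-u_\alpha(z).$$
Since $x^p_\alpha$ is a homomorphism, *$\delta_\alpha(p,z)$ is unchanged by finite modifications of $z$.* It vanishes for $\alpha<\omega$.

Let $\mathcal J$ be the $\sigma$-ideal of sets covered by $\lambda$ thin sets. It is translation invariant and contains no cube. Call $X\subseteq2^\omega$ *invariant* if $X+\mathrm{Fin}=X$, and *full on* a cube $P$ if $P\setminus X\in\mathcal J$. An invariant set that is full on $Q$ is full on every $P\le Q$, because $P\setminus X\subseteq(Q\setminus X)+\mathrm{Fin}$.

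**Step 2: making the differences constant.** We choose $t_\alpha\in\mathbb T$ for $\alpha<\gamma$, with $t_\alpha=0$ for $\alpha<\omega$, and $\le$-decreasing cubes $P_\alpha$ for $\omega\le\alpha\le\gamma$. Writing
$$\Omega_\alpha(z)=\{p\in\Omega:\delta_\beta(p,z)=t_\beta\text{ for all }\beta<\alpha\},$$
we require the invariant set $X_\alpha=\{z:\Omega_\alpha(z)\ne\emptyset\}$ to be full on $P_\alpha$.

For $\omega\le\alpha<\gamma$, once the $t_\beta$ with $\beta<\alpha$ are chosen, define the continuous functions
$$w_{\alpha,k}(z)=u_{\sigma_\alpha(k)}(z)+t_{\sigma_\alpha(k)}-u_\alpha(z).$$
For $p\in\Omega_\alpha(z)$ we have $\delta_\alpha(p,z)=p\text{-}\lim_kw_{\alpha,k}(z)$. By induction,
$$\Omega_\alpha(z)=\{p\in\Omega:p\text{-}\lim_kw_{\beta,k}(z)=t_\beta\text{ for }\omega\le\beta<\alpha\}.$$
In particular, $\Omega_\alpha(z)$ is compact and $\delta_\alpha(\cdot,z)$ is continuous on it.

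Start with $P_\omega=2^\omega$. At a limit $\alpha>\omega$, compactness gives $X_\alpha=\bigcap_{\omega\le\beta<\alpha}X_\beta$. So any lower bound of the earlier cubes will do, and one exists by Lemma 4.2.

For the successor step, suppose $P_\alpha$ is given. For non-empty closed $D\subseteq\mathbb T$, consider the invariant set
$$N_D=\{z:\text{no }p\in\Omega_\alpha(z)\text{ has }\delta_\alpha(p,z)\in D\}.$$
A family of sets extends to an ultrafilter exactly when it has the finite intersection property. So $z\in N_D$ if and only if there are $B\in\mathcal B$, a finite $E\subseteq[\omega,\alpha)$ and $i\in\omega$ such that every $k\in B$ satisfies
$$\mathrm{dist}(w_{\alpha,k}(z),D)\ge2^{-i}\quad\text{or}\quad\|w_{\beta,k}(z)-t_\beta\|\ge2^{-i}\text{ for some }\beta\in E.$$
Thus $N_D$ is a union of at most $\lambda$ closed sets. Consequently, for every cube $Q$, the set $Q\cap N_D$ either belongs to $\mathcal J$ or contains a cube.

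We now choose decreasing closed arcs $D_i$ and cubes $Q_i$ with $Q_i\cap N_{D_i}\in\mathcal J$. Start with $D_0=\mathbb T$ and $Q_0=P_\alpha$. Split $D_i$ into two closed halves $D',D''$, so that $N_{D_i}=N_{D'}\cap N_{D''}$.

- If $Q_i\cap N_{D'}\in\mathcal J$, take $D_{i+1}=D'$ and $Q_{i+1}=Q_i$.
- Otherwise take $D_{i+1}=D''$ and a cube $Q_{i+1}\subseteq Q_i\cap N_{D'}$.

Let $t_\alpha$ be the point of $\bigcap_iD_i$, and let $P_{\alpha+1}$ be a lower bound of the $Q_i$. By compactness of $\Omega_\alpha(z)$, every $z\notin\bigcup_iN_{D_i}$ belongs to $X_{\alpha+1}$. So $X_{\alpha+1}$ is full on $P_{\alpha+1}$. This completes the recursion.

**Step 3: the contradiction.** If $z\in X_\gamma$, then (3) gives $u_{\alpha_n}(z)+t_{\alpha_n}\to0$. Hence for $z,z'\in X_\gamma$ we have $u_{\alpha_n}(z)-u_{\alpha_n}(z')\to0$. By (1), $z$ and $z'$ differ by a finite set. So $X_\gamma$ is countable. Since it is full on $P_\gamma$, we get $P_\gamma\in\mathcal J$, a contradiction. ∎

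**Proof of Theorem B.** Up to isomorphism there are $\mathfrak c$ triples consisting of an enumerated countable Abelian group, a scheme and a sequence of indices. Starting from the cofinite filter, apply Lemma 4.3 to them in a recursion of length $\mathfrak c$, taking unions at limits. At stage $\xi$ the filter has a base of size at most $|\xi|+\omega<\mathfrak c=\mathfrak v$. Extend the final filter to an ultrafilter $p$.

If some $\mathrm{cl}_p(G)$ had a non-trivial convergent sequence, it would have an injective one converging to $0$. By (P3), one of our triples would describe that sequence, contrary to the construction. So $p$ is tame, and (P1) gives the topologies on $\mathbb Q^{(\kappa)}$.

The last assertion follows from Lemma 4.1 and the theorem of Chodounský and Guzmán [5] that the Silver model has no P-points. ∎

## 5. Proof of Theorem C

We use the Comfort–Ross theorem [6]: a pseudocompact group has compact completion and meets every non-empty $G_\delta$ subset of that completion. It applies to all $p$-compact groups.

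### Part 1

By (P1), (b) implies (c), and clearly (c) implies (a). Let $H$ be as in (a), with completion $C$.

*Claim: $C$ has infinitely many $\mathbb Z$-independent continuous characters.*

Otherwise let $\psi_1,\dots,\psi_r$ be a maximal independent family, and put $N=\bigcap_i\ker\psi_i$. For $x\in N$, every continuous character has a torsion value at $x$, so $n!x\to0$. As $H$ has no non-trivial convergent sequences, $H\cap N$ is torsion.

The non-torsion elements of $N$ form a $G_\delta$ subset of $C$ missing $H$, so $N$ is torsion. By Baire's theorem and compactness, $mN=0$ for some $m\ge1$. Then $mC$ is a continuous image of $C/N\le\mathbb T^r$, and so is metrizable. Thus $mH$ is metrizable, countably compact and has no non-trivial convergent sequences. It is therefore finite, and $H$ is torsion. This contradiction proves the claim.

Independent characters $\psi_0,\psi_1,\ldots$ give a continuous surjection $\psi:C\to\mathbb T^\omega$. Its fibres are $G_\delta$ sets, so $\psi(H)=\mathbb T^\omega$.

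Every homomorphism $\theta:\mathbb Q\to\mathbb T^\omega$ lifts to $H$. Indeed, choose $h_n\in H$ with $\psi(h_n)=\theta(1/n!)$ and put
$$\pi(r)=p\text{-}\lim_n\,(n!r)h_n.$$
This makes sense because $n!r$ is eventually an integer. The map $\pi:\mathbb Q\to H$ is a homomorphism and $\psi\pi=\theta$. Taking direct sums, every homomorphism from $V=\mathbb Q^{(\omega)}$ to $\mathbb T^\omega$ lifts to $H$.

Suppose $y_n\to0$ in $\mathrm{cl}_p(V)$, with all $y_n\ne0$. Choose $\varphi_n\in\widehat V$ with $y_n(\varphi_n)\neq0$, and lift $(\varphi_n)_n$ to $\pi:V\to H$. By (P2), the points $b\pi(y_n)$ lie in $H$ and converge to $0$. They are non-zero, since $\psi_n(b\pi(y_n))=y_n(\varphi_n)$. This contradicts the choice of $H$.

Every countable torsion-free Abelian group embeds in $V$, so (P3) gives (b). ∎

### Part 2

Let $\Gamma$ be the free group on $\omega$ generators and $b\Gamma$ its Bohr compactification. Let $\mathbf U=\prod_{n\ge1}U(n)^\omega$, where $U(n)$ is the unitary group. There are $\mathfrak c$ homomorphisms $\theta:\Gamma\to\mathbf U$.

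By the Ivanovskiĭ–Kuz'minov theorem [11], every compact group is a continuous image of some $2^I$. Fix a continuous surjection $f:2^I\to b\Gamma$. Since $\mathbf U$ is metrizable, $b\theta\circ f$ depends on only a countable set $I_\theta$ of coordinates. Let $K_\theta$ be the image under $f$ of the points vanishing outside $I_\theta$. Then $K_\theta$ is compact and metrizable, and $b\theta(K_\theta)=b\theta(b\Gamma)$.

The set $Y=\bigcup_\theta K_\theta$ has size at most $\mathfrak c$. By the Hewitt–Marczewski–Pondiczery theorem [7, 2.3.15], $\Gamma^Y$ is separable, where $\Gamma$ is discrete. Choose a sequence $(d_k)$ in $\Gamma^Y$ that visits every non-empty open set infinitely often. Since $\Gamma$ is dense in $b\Gamma$, any finitely many of the sets
$$\{k:d_k(y)\in O\}\qquad(y\in Y,\ O\text{ a neighbourhood of }y\text{ in }b\Gamma)$$
have infinite intersection. Let $p\in\omega^*$ contain them all. Then every point of $Y$ is the $p$-limit of a sequence in $\Gamma$.

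Let $H$ be an infinite $p$-compact group with completion $C$. Choose a homomorphism $\pi:\Gamma\to H$ with infinite image. By the Peter–Weyl theorem, some continuous homomorphism $\psi:C\to\mathbf U$ is injective on the countable group $\pi(\Gamma)$. Put $\theta=\psi\pi$ and $L=b\pi(K_\theta)$.

The set $L$ is compact and metrizable, and $L\subseteq H$ by $p$-compactness. Its image $\psi(L)=b\theta(b\Gamma)$ is an infinite compact group, hence uncountable. So $L$ is uncountable and contains a Cantor set. ∎

## 6. Proof of Theorem D

We adapt the block construction of [9] and [15] so that each ultrafilter handles a countable vector space of sequences. To pass beyond $\mathfrak c$ we use weak P-points, as was done for Boolean groups in [14].

A finite family in an Abelian group is *$M$-independent* if it satisfies no non-trivial integer relation with coefficients of absolute value at most $M$. The next lemma is essentially [15, Lemma 4.5]. We include a short proof.

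**Lemma 6.1.** *For $R,L\in\omega$ and $\varepsilon>0$ there is $M=M(R,L,\varepsilon)\ge1$ with the following property. Let $A,X$ be subsets of an Abelian group $V$, with $|A|\le R$, $|X|\le L$ and $X$ $M$-independent. For every $\psi\in\widehat V$ there is $\psi'\in\widehat V$ such that $\|\psi'(a)-\psi(a)\|<\varepsilon$ for all $a\in A$, and $\|\psi'(x)\|<\varepsilon$ for all but at most $R$ elements $x\in X$.*

*Proof.* Suppose $(V_M,A_M,X_M,\psi_M)$ is a counterexample for each $M$. Regard $A_M$ and $X_M$ as tuples. After passing to a subsequence, we may assume that:

- their lengths $r,l$ are constant;
- $\psi_M(A_M)\to t\in\mathbb T^r$;
- the groups $\Lambda_M\le\mathbb Z^r\times\mathbb Z^l$ of relations of $(A_M,X_M)$ converge pointwise to a subgroup $\Lambda$.

The group $\Lambda$ meets $\{0\}\times\mathbb Z^l$ trivially, so it has rank at most $r$. Hence there is $E\subseteq l$ with $|E|\le r$ such that $(n,m)\in\Lambda$ and $m|_E=0$ imply $m=0$.

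The character $(n,m)\mapsto n\cdot t$ of $\mathbb Z^r\times\mathbb Z^{l\setminus E}$ therefore vanishes on the intersection of this group with $\Lambda$. Extend it to a character of $\mathbb Z^{r+l}$ vanishing on $\Lambda$. This gives a point $(t,s)$ of the annihilator $\Lambda^\perp\le\mathbb T^{r+l}$ with $s=0$ outside $E$.

The Haar measure of $\Lambda_M^\perp$ has Fourier transform $1_{\Lambda_M}$, so these measures converge weakly to the Haar measure of $\Lambda^\perp$. Thus every neighbourhood of $(t,s)$ meets $\Lambda_M^\perp$ for large $M$. Every point of $\Lambda_M^\perp$ equals $\psi'(A_M,X_M)$ for some character $\psi'$ of $V_M$. This contradicts the choice of the counterexamples. ∎

### Blocks and ultrafilters

Partition $\omega$ into consecutive intervals $I_j$, $j\ge1$, and define
$$R_j=j+\sum_{1\le l<j}l|I_l|,\qquad|I_j|=jR_j,\qquad\varepsilon_j=\frac{2^{-j-3}}{j!},\qquad M_j=M(R_j,j|I_j|,\varepsilon_j).$$

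By Kunen's theorem [10] (see also [12]), there are $2^{\mathfrak c}$ *weak P-points*: points of $\omega^*$ that are not in the closure of any countable set of other points of $\omega^*$. Choose distinct weak P-points $q_\eta$ for $\eta<\kappa$. Any countably many of them form a discrete set, and so contain pairwise disjoint members.

Let $p_\eta\in\omega^*$ extend the filter of all $B\subseteq\omega$ with
$$q_\eta\text{-}\lim_j|B\cap I_j|/|I_j|=1.$$

### Preparing the sequences

Let $V=\mathbb Q^{(\kappa)}$, with basis $(\chi_\xi)_{\xi<\kappa}$. List all countable subsets of $V^\omega$ as $(\mathcal S_\eta)_{\eta<\kappa}$. For each $\eta$ in turn, do the following.

1. By diagonalization, pass to a common subsequence on which every member of the rational span of $\mathcal S_\eta$ is eventually constant or finite-to-one.
2. Choose $f_{\eta,i}\in\mathcal S_\eta$, for $i<n_\eta\le\omega$, forming a basis of this span modulo the eventually constant sequences.
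3. Choose distinct, previously unused ordinals $\xi(\eta,i)<\kappa$ above the supports of all the terms $f_{\eta,i'}(k)$. This is possible because $\mathrm{cf}(\kappa)>\omega$. Put $g_{\eta,i}(k)=f_{\eta,i}(k)-\chi_{\xi(\eta,i)}$.
4. Pass to a further common subsequence so that, for every $j$, the family
$$X_{\eta,j}=\big(g_{\eta,i}(k)/j!:\ i<\min(j,n_\eta),\ k\in I_j\big)$$
is $M_j$-independent.

For step 4, choose the terms of the subsequence one at a time. Every non-trivial rational combination of the $g_{\eta,i}$ is finite-to-one. Each new term need only keep finitely many such combinations outside a finite set.

Call $\varphi\in\widehat V$ *admissible* if
$$\varphi(r\chi_{\xi(\eta,i)})=p_\eta\text{-}\lim_k\varphi(rf_{\eta,i}(k))\qquad(\eta<\kappa,\ i<n_\eta,\ r\in\mathbb Q).\tag{4}$$

### Admissible characters separate points

Let $d\in V\setminus\{0\}$. Choose a countable $C\subseteq\kappa$ containing the support of $d$ and with the following closure property: if $\xi(\eta,i)\in C$, then $C$ contains all $\xi(\eta,i')$ and the supports of all $f_{\eta,i'}(k)$. Let $E$ be the countable set of those $\eta$ for which some $\xi(\eta,i)$ lies in $C$.

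Choose pairwise disjoint $U_\eta\in q_\eta$ for $\eta\in E$. Put $X_j=X_{\eta,j}$ if $j\in U_\eta$, and $X_j=\emptyset$ if there is no such $\eta$.

Enumerate $\mathbb Q^{(C)}$ as $v_1=d,v_2,\ldots$, and choose a character $\psi_1$ of this group with $\psi_1(d)=1/2$. Obtain $\psi_{j+1}$ from $\psi_j$ by Lemma 6.1, applied with $\varepsilon_j$, the family $X_j$, and
$$A_j=\{v_1,\dots,v_j\}\cup X_1\cup\dots\cup X_{j-1}.$$
Note that $|A_j|\le R_j$. The $\psi_j$ converge pointwise to a character $\varphi$ with $\|\varphi(d)\|\ge3/8$. Moreover, $\|\varphi(x)\|\le2\varepsilon_j$ for all but at most $R_j$ elements $x\in X_j$.

For $\eta\in E$, let $B_\eta$ consist of those $k\in I_j$, with $j\in U_\eta$, for which no $g_{\eta,i}(k)/j!$ with $i<\min(j,n_\eta)$ is among these exceptions. Then $|B_\eta\cap I_j|\ge(1-1/j)|I_j|$ for $j\in U_\eta$, so $B_\eta\in p_\eta$. Fix $r\in\mathbb Q$ and $i<n_\eta$. For large $j$ and $k\in B_\eta\cap I_j$,
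$$\|\varphi(rg_{\eta,i}(k))\|\le2|r|\,j!\,\varepsilon_j,$$
and the right side tends to $0$. This proves (4) for $\eta\in E$.

Extend $\varphi$ to $V$ by recursion on $\xi\in\kappa\setminus C$. If $\xi=\xi(\eta,i)$, define $\varphi$ on $\mathbb Q\chi_\xi$ by (4). The right side of (4) is already defined and is additive in $r$. For all other $\xi$, let $\varphi$ vanish on $\mathbb Q\chi_\xi$. The resulting character is admissible and non-zero at $d$.

### Conclusion

Give $V$ the Hausdorff group topology induced by the admissible characters. By (4), $rf_{\eta,i}$ has $p_\eta$-limit $r\chi_{\xi(\eta,i)}$. So, along the chosen common subsequence, every member of $\mathcal S_\eta$ has a $p_\eta$-limit. Applying this to the coordinate sequences of a sequence in $V^\omega$ shows that $V^\omega$ is countably compact.

If $f$ is an injective sequence in $V$, taking $\mathcal S_\eta=\{f\}$ shows that some basis vector $\chi_\xi$ is a cluster point of $f$. Hence no injective sequence converges to $0$, and $V$ has no non-trivial convergent sequences.

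It also follows that every subgroup of $V$ containing all the $\chi_\xi$ is countably compact. Every torsion-free Abelian group of size $\kappa$ is isomorphic to such a subgroup: choose a maximal independent subset and pass to the divisible hull. ∎

## References

1. M. K. Bellini, K. P. Hart, V. O. Rodrigues, A. H. Tomita, *Countably compact group topologies on arbitrarily large free Abelian groups*, arXiv:2103.12917.
2. M. K. Bellini, V. O. Rodrigues, A. H. Tomita, *On $p$-compact group topologies on direct sums of $\mathbb Q$*, arXiv:1904.05928.
3. M. K. Bellini, A. H. Tomita, *$\mathcal U$-compact group topologies without convergent sequences on countably cofinal torsion-free Abelian groups*, arXiv:2209.12317.
4. I. Castro-Pereira, A. H. Tomita, *Abelian torsion groups with a countably compact group topology*, Topology Appl. 157 (2010).
5. D. Chodounský, O. Guzmán, *There are no P-points in Silver extensions*, Israel J. Math. 232 (2019); arXiv:1703.02082.
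6. W. W. Comfort, K. A. Ross, *Pseudocompactness and uniform continuity in topological groups*, Pacific J. Math. 16 (1966), 483–496.
7. R. Engelking, *General Topology*, Heldermann, 1989.
8. M. Gaspar, S. Geschke, *Borel chromatic numbers of closed graphs and forcing with uniform trees*, arXiv:2208.06914.
9. M. Hrušák, J. van Mill, U. A. Ramos-García, S. Shelah, *Countably compact groups without non-trivial convergent sequences*, Trans. Amer. Math. Soc. 374 (2021); arXiv:2006.12675.
10. K. Kunen, *Weak P-points in $\mathbb N^*$*, Colloq. Math. Soc. János Bolyai 23 (1980), 741–749.
11. V. Kuz'minov, *Alexandrov's hypothesis in the theory of topological groups*, Dokl. Akad. Nauk SSSR 125 (1959), 727–729.
12. J. van Mill, *An introduction to $\beta\omega$*, Handbook of Set-Theoretic Topology, North-Holland, 1984.
13. V. O. Rodrigues, P. J. Szeptycki, A. H. Tomita, *Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness*, arXiv:2608.08943.
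14. A. H. Tomita, J. Trianon-Fraga, *Some pseudocompact-like properties in certain topological groups*, arXiv:2108.13505.
15. J. Trianon Fraga, V. O. Rodrigues, *The Wallace problem and countably compact torsion-free Abelian groups in ZFC*, arXiv:2608.17317.
16. J. Zapletal, *Descriptive set theory and definable forcing*, Mem. Amer. Math. Soc. 167 (2004), no. 793.
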